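\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dn}{{\downarrow}}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\begin{document}

\title[Realizing sober spaces by orbit closures]{Realizing locally compact sober spaces as spaces of orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
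We determine the spaces of orbit closures (quasi-orbit spaces) of homeomorphisms of second countable locally compact Hausdorff spaces. They are exactly the second countable locally compact sober spaces, and the answer is the same for flows and for arbitrary groups of homeomorphisms. Equivalently, every countably based continuous frame is the lattice of invariant open sets of a single homeomorphism. The proof combines a Dieudonn\'e-type splitting theorem for order-preserving functions with a construction of flows from finite configurations on the line. We also characterize the quasi-orbit spaces of compact systems with a unique minimal set, and the primitive ideal spaces of crossed products by aperiodic homeomorphisms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The closed invariant sets of a dynamical system are recorded by its quasi-orbit space, which is obtained from the phase space by identifying points with the same orbit closure. Minimal sets become closed points, and inclusion of orbit closures becomes the specialization order. Quasi-orbit spaces have been used in the study of transformation groups and their $C^*$-algebras at least since the memoir of Effros and Hahn \cite{EH67}. If the phase space is second countable, locally compact, and Hausdorff, then the quasi-orbit space is second countable, locally compact, and sober. Following Kirchberg, we call a space with the last three properties a Dini space.

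The inverse problem asks which spaces arise in this way. Bonatti, Hattab, and Salhi \cite{BHS11} showed that each second countable $T_0$-space is the quasi-orbit space of a group of homeomorphisms of a separable metric space, which need not be locally compact. Together with Vago \cite{BHSV11}, they realized each finite $T_0$-space by a finitely generated group acting on a compact space. To our knowledge, the problem has remained open for locally compact phase spaces, even with no restriction on the group. There are also realization theorems for classes of Dini spaces as primitive ideal spaces \cite{BE78,HK05,Kir11}, but these produce $C^*$-algebras rather than homeomorphisms.

We solve the problem for locally compact phase spaces by proving that \emph{every Dini space is the quasi-orbit space of a single homeomorphism}. The homeomorphism is the time-one map of a free flow that has the same orbit closures and is topologically mixing on each of them. Thus, no group of homeomorphisms yields a quasi-orbit space that $\ZZ$ does not. We also show that the phase space cannot always be taken compact when the given space is compact, and that $\ZZ$ cannot be replaced by a locally finite group.

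Our starting point is the method by which Bezhanishvili and Morandi \cite{BM26} extend Gelfand duality to Nachbin spaces. They encode the order by a cone of order-preserving functions, approximate from that cone by a lattice-theoretic Stone--Weierstrass argument, and make the approximation exact by an iteration going back to Dieudonn\'e \cite{Die44}. On a Dini space, the place of that cone is taken by Kirchberg's Dini functions \cite{Kir06}. These are not closed under meets, but the same two steps show that a Dini function splits exactly along an open cover of its support. Repeated splitting gives a continuous map to the given space from a union of vertical segments over the Cantor set.

We then use the points of these segments to label particles on the real line, and let $\RR$ act by translation. Finite configurations are enlarged in stages, so that in the limit each configuration approximately contains all patterns that lie below it in the specialization order. As a label moves along its segment, new material has to arrive continuously, so we let it arrive from infinity. The main difficulty is to do this without creating unwanted limit orbits. We overcome it by adding material on the left and on the right in such a way that a configuration never breaks into more than two pieces. This construction borrows from cutting and stacking with spacers \cite{Dan01}, from the breaking of orbits in Stepanoff flows \cite{Oxt53}, and from the splitting of representations in Razak's building blocks \cite{Raz02}.

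We proceed in the following order. Section~\ref{sec: prelim} collects what we need about Dini spaces and quasi-orbit spaces. In Section~\ref{sec: Dini} we prove the splitting theorem, and in Section~\ref{sec: trees} we iterate it along the binary tree. In Section~\ref{sec: templates} we introduce templates, which are continuous families of finite configurations, and show how to enlarge them. The main result, Theorem~\ref{thm: main}, is proved in Section~\ref{sec: main}. Section~\ref{sec: comparison} relates it to the earlier work on compact phase spaces and on primitive ideal spaces.

\section{Preliminaries}\label{sec: prelim}

Compact sets are not assumed to be Hausdorff. A space is \emph{locally compact} if each point has a neighborhood base of compact sets, and \emph{sober} if each irreducible closed set is the closure of a unique point. We write $\OO(X)$ for the lattice of open subsets of $X$. The \emph{specialization order} of a $T_0$-space is given by $x\le x'$ iff $x\in\overline{\{x'\}}$. Thus, $\dn x'=\overline{\{x'\}}$ and open sets are upsets.

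\begin{definition}\cite{HK05}
A \emph{Dini space} is a second countable locally compact sober space.
\end{definition}

Sober spaces with isomorphic lattices of open sets are homeomorphic, and a continuous map between sober spaces that induces such an isomorphism is a homeomorphism. By Hofmann--Lawson duality, the lattices $\OO(X)$ with $X$ a Dini space are, up to isomorphism, the countably based continuous frames (see \cite[Ch.~V]{GHKLMS03}). We will also use the following consequence of the Hofmann--Mislove theorem (see \cite[Sec.~II-1]{GHKLMS03}).

\begin{theorem}\label{thm: HM}
In a sober space, the intersection of a down-directed family of compact upsets is compact. If it is contained in an open set, then so is some member of the family.
\end{theorem}

\begin{definition}
By a \emph{phase space} we mean a second countable locally compact Hausdorff space. Let a group $G$ act by homeomorphisms on a phase space $Y$. The \emph{quasi-orbit space} $Q(Y,G)$ is the quotient of $Y$ by the relation $\overline{Gy}=\overline{Gy'}$. We denote the quotient map by $\theta$.
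\end{definition}

A homeomorphism is regarded as an action of $\ZZ$, so its orbits are two-sided. It is \emph{aperiodic} if this action is free. A \emph{flow} is a jointly continuous action of $\RR$, which we write as $y\mapsto y+r$. It is \emph{topologically mixing} if, for all nonempty open sets $W,W'$, the set $W+r$ meets $W'$ for all sufficiently large $r$. The next result is standard, and we include the short proof.

\begin{proposition}\label{prop: necessity}
The map $\theta$ is open, $\theta^{-1}$ is an isomorphism from $\OO(Q(Y,G))$ onto the lattice of invariant open subsets of $Y$, and $Q(Y,G)$ is a Dini space.
\end{proposition}

\begin{proof}
An orbit meets an open set $W$ iff its closure does, so $\theta^{-1}\theta[W]=GW$. This gives the first two statements. It follows that $Q(Y,G)$ is second countable, locally compact, and $T_0$. Let $F\subseteq Q(Y,G)$ be closed and irreducible. Then $\theta^{-1}[F]$ is a nonempty Baire space, which $\theta$ maps openly onto $F$. Each nonempty open subset of $F$ is dense in $F$, and hence its preimage is dense in $\theta^{-1}[F]$. Therefore, some point of $F$ lies in all nonempty members of a countable base of $F$. The closure of this point is $F$.
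\end{proof}

\section{Dini functions}\label{sec: Dini}

\begin{convention}
Until the end of the proof of Theorem~\ref{thm: main}, $X$ is a fixed Dini space. We abbreviate $\{x\in X: f(x)\ge t\}$ to $\{f\ge t\}$, and similarly for $\{f>t\}$. Joins and meets of functions are pointwise.
\end{convention}

\begin{definition}
A \emph{Dini function} is a lower semicontinuous map $f:X\to[0,1]$ such that $\{f\ge t\}$ is compact for each $t>0$. Its \emph{support} is the open set $\{f>0\}$.
\end{definition}

Lower semicontinuous functions preserve the specialization order, so the sets $\{f\ge t\}$ are upsets.

\begin{remark}
Suppose that $X$ is a metrizable Nachbin space, retopologized by its open upsets. Its compact upsets are then the upsets that were closed originally \cite[Sec.~VI-6]{GHKLMS03}. Hence its Dini functions are the $[0,1]$-valued members of the cone $C_\le(X)$ studied in \cite{BM26}. In a general Dini space the intersection of two compact upsets need not be compact, and the meet of two Dini functions need not be Dini.
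\end{remark}

Dini functions were introduced by Kirchberg (see \cite{Kir06}). The facts in the next lemma are known.

\begin{lemma}\label{lem: Dini}\hfill
\begin{enumerate}
\item Finite joins and uniform limits of Dini functions are Dini.
\item Each lower semicontinuous $k:X\to[0,1]$ is the join of the Dini functions below it.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The statement about finite joins is clear. Let $f_n$ be Dini with $\|f-f_n\|\le4^{-n}$. Then $f$ is lower semicontinuous. For $t>0$ and large $n$, the set $K_n=\{f_n\ge t-2\cdot4^{-n}\}$ is a compact upset, and
\[
\{f\ge t-4^{-n}\}\subseteq K_n\subseteq\{f\ge t-3\cdot 4^{-n}\}.
\]
Thus, the $K_n$ decrease to $\{f\ge t\}$, which is compact by Theorem~\ref{thm: HM}.

(2) Let $0<c<k(x)$ and $U=\{k>c\}$. By local compactness, each open neighborhood of a compact set contains a neighborhood of that set which is a compact upset. So there are compact upsets $K_r\subseteq U$, indexed by the dyadic rationals of $[0,1]$, such that $x\in K_1$ and $K_s\subseteq\operatorname{int}K_r$ for $r<s$. Put $g(x')=\sup\{r:x'\in K_r\}$, where $\sup\varnothing=0$. Then
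\[
\{g>t\}=\bigcup_{r>t}\operatorname{int}K_r\quad(0\le t<1),\qquad
\{g\ge t\}=\bigcap_{r<t}K_r\quad(0<t\le1).
\]
Therefore, $cg$ is a Dini function below $k$ with value $c$ at $x$.
\end{proof}

The next two results adapt the two steps of \cite[Thms.~6.1 and~6.2]{BM26}. We first use compactness to pass from pointwise to uniform approximation.

\begin{lemma}\label{lem: approx}
Let $f$ be Dini, let $k_0,k_1:X\to[0,1]$ be lower semicontinuous with $f\le k_0\vee k_1$, and let $\varepsilon>0$. Then there are Dini functions $g_i\le k_i$ with $f-\varepsilon\le g_0\vee g_1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem: Dini}, the functions $g=g_0\vee g_1$ with $g_i\le k_i$ Dini form an up-directed family with join $k_0\vee k_1$. Put $\eta=\varepsilon/2$. For each integer $m$ with $1\le m\le1/\eta$, the open sets $\{g>(m-1)\eta\}$ cover the compact set $\{f\ge m\eta\}$. By directedness, a single $g$ satisfies $\{f\ge m\eta\}\subseteq\{g>(m-1)\eta\}$ for all these $m$. Then $f-2\eta\le g$.
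\end{proof}

\begin{theorem}[Splitting of Dini functions]\label{thm: split}
Let $f$ be a Dini function whose support is contained in the union of open sets $W_0,W_1$. Then $f=g_0\vee g_1$, where $g_i$ is a Dini function with support in $W_i$.
\end{theorem}

\begin{proof}
Let $l_i$ be equal to $f$ on $W_i$ and to $0$ elsewhere. It is lower semicontinuous. We construct Dini functions $g_i^n\le l_i$ such that
\[
f-2^{-n}\le g_0^n\vee g_1^n\quad\text{and}\quad g_i^n\le g_i^{n+1}\le g_i^n+2^{-n},
\]
starting from $g_i^0=0$. Given the $g_i^n$, put $k_i=l_i\wedge(g_i^n+2^{-n})$. We check that $f\le k_0\vee k_1$. If $0<f(x)\le2^{-n}$, then $k_i(x)=f(x)$ for any $i$ with $x\in W_i$. If $f(x)>2^{-n}$, choose $i$ with $g_i^n(x)\ge f(x)-2^{-n}>0$. Then $x\in W_i$, and again $k_i(x)=f(x)$.

Lemma~\ref{lem: approx} now provides Dini functions $h_i\le k_i$ with $f-2^{-n-1}\le h_0\vee h_1$, and we put $g_i^{n+1}=g_i^n\vee h_i$. The sequence $(g_i^n)_n$ converges uniformly to a function $g_i\le l_i$, which is Dini by Lemma~\ref{lem: Dini}(1). Taking limits gives $f=g_0\vee g_1$.
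\end{proof}

\begin{corollary}\label{cor: split}
Let $f$ be Dini and let $W_0,W_1$ be arbitrary open sets. Then $f=f_0\vee f_1$ for Dini functions $f_0,f_1$ such that, for all $t>0$ and $i=0,1$,
\[
\{f\ge t\}\subseteq W_0\cup W_1\ \Longrightarrow\ \{f_i\ge t\}\subseteq W_i.
\]
\end{corollary}

\begin{proof}
Let $c\ge0$ be the supremum of $f$ on $X\setminus(W_0\cup W_1)$. By Theorem~\ref{thm: split}, the Dini function $(f-c)\vee0$ equals $g_0\vee g_1$ with $g_i$ supported in $W_i$. Put $f_i=(f\wedge c)+g_i$. Then $f_i$ is lower semicontinuous and $f=f_0\vee f_1$. The set $\{f_i\ge t\}$ equals $\{f\ge t\}$ if $t\le c$, and it equals $\{g_i\ge t-c\}\subseteq W_i$ if $t>c$. In particular, $f_i$ is Dini. Finally, if $\{f\ge t\}\subseteq W_0\cup W_1$, then by Theorem~\ref{thm: HM} the same holds with $t$ replaced by some $s\in(0,t)$. Thus, $c\le s<t$.
\end{proof}

\section{Trees of Dini functions}\label{sec: trees}

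Let $C=\{0,1\}^{\mathbb N}$ be the Cantor set. For $\omega\in C$ we write $\omega|n$ for its prefix of length $n$, and for a finite binary word $v$ we write $[v]$ for the clopen set of sequences extending $v$. Put
\[
\Sigma=C\times[0,1],
\]
and call $t$ the \emph{level} of $(\omega,t)\in\Sigma$.

By Lemma~\ref{lem: Dini}(2), the supports of Dini functions form a base of $X$. Since $X$ is second countable, there are Dini functions $e_m\le2^{-m}$ $(m\ge0)$ whose supports form a base. Let $\mathcal B$ be the set of finite unions of these supports, including $\varnothing$. Fix a sequence $(W_0^n,W_1^n)_{n\ge1}$ in which each pair from $\mathcal B$ occurs infinitely often.

\begin{definition}
We attach a Dini function $f_v$ to each finite binary word $v$ as follows.
\begin{enumerate}
\item For $m\ge0$, put $f_{1^m}=\bigvee_{k\ge m}e_k$ and $f_{1^m0}=e_m$.
\item If $v$ has length $n$ and contains a $0$, obtain $f_{v0},f_{v1}$ by applying Corollary~\ref{cor: split} to $f_v$ and $(W_0^n,W_1^n)$.
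\end{enumerate}
For $(\omega,t)\in\Sigma$ with $t>0$, put $K(\omega,t)=\bigcap_n\{f_{\omega|n}\ge t\}$, and let
\[
P=\{(\omega,t)\in\Sigma: t>0\text{ and }K(\omega,t)\ne\varnothing\},\qquad P_0=P\cup(C\times\{0\}).
\]
\end{definition}

The functions $f_{1^m}$ are Dini by Lemma~\ref{lem: Dini}(1), and $f_v=f_{v0}\vee f_{v1}$ for every $v$. By Theorem~\ref{thm: HM}, each $K(\omega,t)$ is a compact upset.

\begin{proposition}\label{prop: tree}\hfill
\begin{enumerate}
\item If $U$ is open and $K(\omega,t)\subseteq U$, then $\{f_{\omega|n}\ge a\}\subseteq U$ for all large $n$ and all $a<t$ close to $t$.
\item $P_0$ is closed in $\Sigma$.
\item For $p\in P$, the set $K(p)$ has a least element $\pi(p)$, and $\pi:P\to X$ is continuous.
\item If $(\omega,t)\in P$ and $0<s\le t$, then $(\omega,s)\in P$ and $\pi(\omega,s)\le\pi(\omega,t)$.
\item If $U$ is open and $x\in U$, then there is $p\in P$ with $\pi(p)\in U$ and $\pi(p)\le x$.
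\end{enumerate}
\end{proposition}

\begin{proof}
(1) The sets $\{f_{\omega|n}\ge a\}$ with $0<a<t$ form a down-directed family with intersection $K(\omega,t)$. Apply Theorem~\ref{thm: HM}.

(2) By (1), if $K(\omega,t)$ is contained in an open set $U$, then so is $K(p)$ for all $p$ in a neighborhood $[\omega|n]\times(a,1]$ of $(\omega,t)$. Taking $U=\varnothing$ shows that $\Sigma\setminus P_0$ is open.

(3) Let $p=(\omega,t)\in P$ and $K=K(p)$. Since $f_{1^m}\le2^{-m}$, the sequence $\omega$ contains a $0$. Suppose that $K\subseteq U_0\cup U_1$ with $U_0,U_1$ open. By compactness, there are $W_i\in\mathcal B$ with $W_i\subseteq U_i$ and $K\subseteq W_0\cup W_1$. By (1), we can choose $n$ such that $\omega|n$ contains a $0$, $\{f_{\omega|n}\ge t\}\subseteq W_0\cup W_1$, and $(W_0^n,W_1^n)=(W_0,W_1)$. If $i$ is the next letter of $\omega$, then
\[
K\subseteq\{f_{\omega|(n+1)}\ge t\}\subseteq W_i\subseteq U_i.
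\]
By induction and compactness, each open cover of $K$ has a member containing $K$. None of the open sets $X\setminus\dn x$ with $x\in K$ contains $K$, so they do not cover $K$. A point of $K$ outside all of them is a least element of $K$. For $U$ open, we have $\pi(p)\in U$ iff $K(p)\subseteq U$, so $\pi$ is continuous by the proof of (2).

(4) This holds because $K(\omega,t)\subseteq K(\omega,s)$.

(5) Choose $m$ with $x\in\{e_m>0\}\subseteq U$, and put $t=e_m(x)$. Since $f_v=f_{v0}\vee f_{v1}$, there is $\omega\in[1^m0]$ with $f_{\omega|n}(x)\ge t$ for all $n$. Then $x\in K(\omega,t)\subseteq U$, and we take $p=(\omega,t)$.
\end{proof}

We also need to choose lower points continuously. The argument is that of the zero-dimensional selection theorem \cite{Mic56}.

\begin{lemma}\label{lem: selection}
Let $u,v$ be words and $a,b\in(0,1)$, and suppose that $\{f_u\ge a\}\subseteq\{f_v>b\}$. Then there is a continuous map $\sigma:[u]\to[v]$ such that, whenever $(\xi,t)\in P$, $\xi\in[u]$, $t\ge a$, and $0<s\le b$, we have
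\[
(\sigma(\xi),s)\in P\quad\text{and}\quad\pi(\sigma(\xi),s)\le\pi(\xi,t).
\]
\end{lemma}

\begin{proof}
The set $Z=\{\xi\in[u]:(\xi,a)\in P\}$ is closed. For the words $v'$ extending $v$ we define clopen sets $E_{v'}\subseteq[u]$ such that $f_{v'}(\pi(\xi,a))>b$ for all $\xi\in E_{v'}\cap Z$. By hypothesis, we may take $E_v=[u]$. Given $E_{v'}$, the two sets
\[
(E_{v'}\setminus Z)\cup\{\xi\in E_{v'}\cap Z:f_{v'i}(\pi(\xi,a))>b\}\qquad(i=0,1)
\]
are open and cover $E_{v'}$. Shrink them to a partition of $E_{v'}$ into (possibly empty) clopen sets $E_{v'0},E_{v'1}$.

There is a unique map $\sigma:[u]\to[v]$ with $\sigma^{-1}[v']=E_{v'}$ for all $v'$, and it is continuous. If $\xi,t,s$ are as in the statement, then $\xi\in Z$ and $\pi(\xi,a)\in K(\sigma(\xi),s)$. Therefore, $(\sigma(\xi),s)\in P$ and $\pi(\sigma(\xi),s)\le\pi(\xi,a)\le\pi(\xi,t)$.
\end{proof}

\section{Templates}\label{sec: templates}

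This section contains the dynamical part of the construction. It involves $\Sigma$, but not $X$.

\begin{definition}
A \emph{particle} is a pair $(r,p)\in\RR\times\Sigma$, with \emph{position} $r$ and \emph{label} $p$. The distance between two particles is the distance between their positions. A \emph{configuration} is a set of particles at mutual distance at least $1$. Let $\Omega$ be the set of all configurations.
\end{definition}

The closed subsets of $\RR\times\Sigma$ form a compact metrizable space in the Fell topology \cite{Fel62}. In it, $y_i\to y$ iff each member of $y$ is the limit of a sequence $\alpha_i\in y_i$ (defined for large $i$), and each limit of members of a subsequence of the $y_i$ belongs to $y$. Clearly $\Omega$ is closed, so it is compact and metrizable. Translation of positions defines a flow $y\mapsto y+r$ on $\Omega$.

\begin{definition}
Let $z,y\in\Omega$. We call $z$ an \emph{$n$-isolated part} of $y$, and write $z\sqsubseteq_n y$, if $z\subseteq y$ and each particle of $z$ is at distance at least $n$ from each particle of $y\setminus z$.
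\end{definition}

\begin{lemma}\label{lem: isolated}
The relation $\sqsubseteq_n$ is transitive and closed in $\Omega\times\Omega$.
\end{lemma}

\begin{proof}
Transitivity is clear. Let $z_i\sqsubseteq_n y_i$, $z_i\to z$, and $y_i\to y$. Then $z\subseteq y$. Approximate $\alpha\in z$ by $\alpha_i\in z_i$ and $\beta\in y\setminus z$ by $\beta_i\in y_i$. Since $\beta\notin z$, eventually $\beta_i\notin z_i$. Thus, $\alpha$ and $\beta$ are at distance at least $n$.
\end{proof}

We next describe families of finite configurations indexed by $\Sigma$.

\begin{definition}
A \emph{satellite} is a tuple $(E,I,r,\lambda)$, where $E\subseteq C$ is clopen, $I$ is an interval that is open in $[0,1]$, $r:I\to\RR$ is continuous, and $\lambda:E\to\Sigma$ is continuous and of constant level. The satellite is \emph{present} at $(\omega,t)$ if $(\omega,t)\in E\times I$, and it then \emph{contributes} the particle $(r(t),\lambda(\omega))$.

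An \emph{approach} to $(\omega,d)\in\Sigma$ is the passage to the limit $t\to d$ from one side, with $\omega$ fixed. A satellite \emph{escapes} along the approach if it is present at $(\omega,t)$ for all $t$ close to $d$ on that side, but is not present at $(\omega,d)$.
\end{definition}

Given a finite family of satellites and $p\in\Sigma$, the \emph{tile} $w(p)$ consists of the \emph{root} $(0,p)$ and the particles contributed by the satellites present at $p$.

\begin{definition}\label{def: template}
A \emph{template} $w$ is a finite family of satellites, together with disjoint finite sets $A,B\subseteq(0,1)$, satisfying the following.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} For each $p$, the root and the satellites present at $p$ have positions at mutual distance at least $1$.
\item\label{T2} For each satellite $(E,I,r,\lambda)$, the level of $\lambda$ and the boundary points of $I$ in $[0,1]$ belong to $A\cup B$.
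\item\label{T3} Suppose that some satellite escapes along an approach to $(\omega,d)$. Then there is $q\in\Sigma$ such that, for $t$ close to $d$ on that side, the escaping satellites contribute exactly a translate $w(q)+\rho(t)$. Moreover, either
\begin{itemize}
\item $d\in A$, the level of $q$ is in $B$, and $\rho(t)\to+\infty$; or
\item $d\in B$, the level of $q$ is in $A$, and $\rho(t)\to-\infty$.
\end{itemize}
\end{enumerate}
\end{definition}

Thus, a tile can break only into two tiles, a left one with level in $A$ and a right one with level in $B$. For fixed $\omega$, the set of satellites present at $(\omega,t)$ is constant on each component of $[0,1]\setminus(A\cup B)$ by \ref{T2}. By \ref{T1} and continuity, so is the left-to-right order of these satellites and the root.

\begin{lemma}\label{lem: closed}
Let $w$ be a template. Then $w:\Sigma\to\Omega$ is continuous, and the set consisting of $\varnothing$ and all translates of tiles is closed in $\Omega$.
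\end{lemma}

\begin{proof}
Let $(\omega_i,t_i)\to(\omega,d)$ and $w(\omega_i,t_i)+s_i\to z$. For large $i$, the same satellites are present at $(\omega_i,t_i)$ and at $(\omega,t_i)$. They have the same positions, and the distances between corresponding labels tend to $0$. So we may assume that $\omega_i=\omega$. Passing to a subsequence, we may also assume that the $t_i$ all equal $d$ or all lie on one side of $d$.

The root and the satellites present at $(\omega,d)$ contribute particles to $w(\omega,t_i)$ which converge, one by one, to those of $w(\omega,d)$. By \ref{T3}, the remaining particles, if there are any, form a set $w(q)+\rho_i$ with $|\rho_i|\to\infty$. Pass to a subsequence along which $s_i$ and $s_i+\rho_i$ converge in $[-\infty,\infty]$. At most one of the two limits is finite, so $z$ is a translate of $w(\omega,d)$, a translate of $w(q)$, or empty. As $\Sigma$ is compact, this proves the second statement. If all $s_i$ are $0$, then $z=w(\omega,d)$. As $\Omega$ is compact, this proves the first.
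\end{proof}

The next theorem enlarges the tiles so that a label from one prescribed set forces the occurrence of an old tile from another.

\begin{theorem}[Enlargement of templates]\label{thm: enlarge}
Let $w$ be a template and $n\ge1$. Let $E,F\subseteq C$ be clopen, $\sigma:E\to F$ continuous, $0<a<a'<1$, and $J\subseteq(0,1)$ a nonempty open interval. Then there is a template $w'$ such that each $w'(p)$ is the disjoint union of $w(p)$ and at most two other sets, called the \emph{partners} at $p$, with the following properties.
\begin{enumerate}
\item The tile $w(p)$ and the partners are $n$-isolated parts of $w'(p)$.
\item Each partner at $p$ is a translate of $w(\sigma(\xi),s)$, where $s\in J$, $\xi\in E$, and $w(p)$ has a label in $\{\xi\}\times(a,1]$.
\item If $w(p)$ has a label in $E\times[a',1]$ and $p\notin F\times J$, then there is a partner at $p$.
\item For each $\omega\in E$ and all sufficiently large $\tau\in\RR$, there are $t\in(a,a')$ and $q\in F\times J$ such that $w(q)+\tau$ is a partner at $(\omega,t)$.
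\end{enumerate}
\end{theorem}

\begin{proof}
Choose four distinct numbers $c,c',s_-,s_+$ outside $A\cup B$ with $a<c<c'<a'$ and $s_-,s_+\in J$. Put
\[
A_1=A\cup\{s_-,c'\},\qquad B_1=B\cup\{s_+\},\qquad D=A_1\cup B_1\cup\{c\}.
\]
Choose $\delta>0$ such that distinct points of $D\cup\{0,1\}$ are more than $4\delta$ apart, $c'+2\delta<a'$, and $J$ contains the closed $\delta$-neighborhoods of $s_-$ and $s_+$. Then
\[
A'=A_1\cup\{d\pm\delta:d\in D\}\quad\text{and}\quad B'=B_1\cup\{d\pm\delta/2:d\in D\}
\]
are disjoint subsets of $(0,1)$. They will be the two finite sets of $w'$.

Call a particle \emph{marked} if its label is in $E\times(c,1]$. For fixed $\omega$, whether a satellite is marked does not depend on $t$, and the marking of the root can change only at $t=c$. Call the points of $F\times\{s_-,s_+\}$ \emph{exempt}.

Fix $\omega\in C$. For each $d\in D$ we set three \emph{right switches}: one at $d$, and one for each of the two approaches to $(\omega,d)$.
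\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} If $d\in A_1$, the switch at $d$ is off. The switch for an approach is on iff a marked satellite escapes along it.
\item\label{R2} If $d\in B_1$, each of the three switches is on iff $w(\omega,d)$ has a marked particle and $(\omega,d)$ is not exempt.
\item\label{R3} If $d=c$, each of the three switches is on iff $w(\omega,c)$ has a marked particle with positive position.
\end{enumerate}
The \emph{left switches} are set by the same rules, with $A_1$ and $B_1$ interchanged and ``positive'' replaced by ``negative.'' If $|t-d|<2\delta$, we say that $t$ is \emph{governed} by the switches at $d$ when $t=d$, and by those for the approach from the side of $t$ when $t\ne d$.

Fix continuous maps $\kappa_+,\kappa_-:[0,2\delta]\to[0,\infty]$ vanishing at $2\delta$ such that
\[
\kappa_+^{-1}(\infty)=[0,\delta]\quad\text{and}\quad\kappa_-^{-1}(\infty)=[0,\delta/2].
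\]
If $w(\omega,t)$ has no marked particle, put $\gamma_+(t)=\gamma_-(t)=\infty$. Otherwise, put
\[
\gamma_+(t)=\begin{cases}\kappa_+(\operatorname{dist}(t,D))&\text{if $t$ is governed by a right switch that is off},\\0&\text{if not},\end{cases}
\]
and define $\gamma_-(t)$ in the same way from $\kappa_-$ and the left switches.

Only finitely many positions occur in the tiles of levels $s_-$ and $s_+$. Let $R$ be $n$ plus the largest of their absolute values. Let $m_+(t)$ and $m_-(t)$ be the largest and the smallest position in $w(\omega,t)$, and put
\[
\tau_+(t)=m_+(t)+R+\gamma_+(t),\qquad\tau_-(t)=m_-(t)-R-\gamma_-(t).
\]
When $\tau_+(t)$ is finite, the \emph{right partner} at $(\omega,t)$ is
\[
w(\sigma(\xi),s_+)+\tau_+(t),
\]
where $\xi$ is the first coordinate of the label of the rightmost marked particle of $w(\omega,t)$. When $\tau_-(t)$ is finite, the \emph{left partner} is $w(\sigma(\xi),s_-)+\tau_-(t)$, where now $\xi$ comes from the leftmost marked particle. Let $w'(\omega,t)$ be the union of $w(\omega,t)$ and its partners. Then (1) and (2) hold. At an exempt point both switches are off, so
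\begin{equation}\label{eq: exempt}
w'(q)=w(q)\quad\text{for all exempt }q.
\end{equation}

\begin{claim}\label{claim: cont}
The map $\tau_+:[0,1]\to(0,\infty]$ is continuous. The open set $S_+$ on which it is finite has its boundary in $A'$. On each component of $S_+$, the rightmost marked particle is always the root or always comes from the same satellite. The corresponding statements hold for $\tau_-$, the set $S_-$ on which it is finite, $B'$, and the leftmost marked particle.
\end{claim}

\begin{proof}[Proof of the Claim]
On a component of $[0,1]\setminus D$, the satellites present, the order of the particles, and the markings are constant. So $m_+$ is continuous there. The map $\gamma_+$ is either identically infinite there, or continuous and infinite exactly within distance $\delta$ of those endpoints in $D$ whose switch for that side is off. This proves the assertions away from $D$.

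Consider an approach to $(\omega,d)$ with $d\in D$. If its right switch is off, then so is the right switch at $d$. Hence $\tau_+=\infty$ at $d$ and close to $d$ on that side. Suppose that the switch is on. If $d\in A_1$, then $m_+(t)\to\infty$ by \ref{T3}, so $\tau_+(t)\to\infty=\tau_+(d)$.

If the switch is on and $d\in B_1\cup\{c\}$, then $w(\omega,d)$ has a marked particle and nothing escapes to the right. So, for $t$ close to $d$, the rightmost particle and the rightmost marked particle of $w(\omega,t)$ are the continuations of those of $w(\omega,d)$. (For $d=c$ the root may become marked, but by \ref{R3} there is a marked satellite to its right.) Moreover, $\gamma_+=0$ at and near $d$. Thus, $\tau_+(t)\to\tau_+(d)<\infty$.

Since the three right switches of any $d\in B_1\cup\{c\}$ agree, no such $d$ is a boundary point of $S_+$. The argument for $\tau_-$ is symmetric, with $\delta/2$ in place of $\delta$.
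\end{proof}

We now exhibit the satellites of $w'$. The point $\omega$ enters the definition of $\tau_\pm$ only through finitely many clopen conditions: whether $\omega$ lies in $E$, in $F$, or in the clopen set of a given satellite, and whether that satellite is marked. So there is a finite clopen partition of $C$ on each member of which the maps $\tau_\pm$, and the sources of the rightmost and leftmost marked particles, do not depend on $\omega$.

Fix a member of this partition and one of the finitely many components $I$ of $S_+$. By Claim~\ref{claim: cont}, the right partner for $t\in I$ is $w(\sigma(\xi(\omega)),s_+)+\tau_+(t)$, where $\xi(\omega)$ is continuous in $\omega$ and independent of $t$. After refining the partition, the set of satellites of $w$ present at $(\sigma(\xi(\omega)),s_+)$ is also independent of $\omega$. Each particle of the partner then has position $\tau_+(t)$ plus a constant, and a label that is continuous in $\omega$ and of constant level in $A\cup B\cup\{s_+\}$. It therefore defines a satellite with interval $I$. We do the same on the left, and add all these satellites to those of $w$. The resulting tiles are the sets $w'(p)$. Axiom \ref{T1} follows from (1), and \ref{T2} follows from Claim~\ref{claim: cont}.

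To verify \ref{T3}, by symmetry it is enough to consider an approach to $(\omega,d)$ with $d\in A'$. As $d\notin B'$, no satellite of a left partner escapes. If $d\notin A_1$, then no satellite of $w$ escapes either. So only a right partner $w(q)+\tau_+(t)$ can escape, and then $\tau_+(t)\to\infty$. Here $q$ is exempt and has level $s_+\in B'$, so \ref{T3} holds by \eqref{eq: exempt}.

Let $d\in A_1$. If no satellite of $w$ escapes, then by \ref{R1} there is no right partner close to $d$ on that side, and nothing escapes. Otherwise, $d\in A$, and the escaping satellites of $w$ form $w(q)+\rho(t)$ with $\rho(t)\to\infty$ and $q$ of level in $B$. The point $q$ is not exempt. It has no left partner, and by \ref{R2} it has a right partner iff $w(q)$ has a marked particle. By \ref{R1}, this is also the condition for $(\omega,t)$ to have a right partner for $t$ close to $d$ on that side. Suppose that it holds. Then $\gamma_+$ vanishes both at $q$ and at $(\omega,t)$. Also, the rightmost particle and the rightmost marked particle of $w(\omega,t)$ lie in $w(q)+\rho(t)$. Hence the right partner at $(\omega,t)$ is the right partner at $q$ translated by $\rho(t)$. In either case, the escaping satellites of $w'$ contribute exactly $w'(q)+\rho(t)$. Thus, $w'$ is a template.

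For (3), let $p=(\omega,t)\notin F\times J$, and let $\alpha\in w(p)$ have its label in $E\times[a',1]$. Then $\alpha$ is marked. If $\operatorname{dist}(t,D)>\delta$, there is a right partner. Suppose that $|t-d|\le\delta$ with $d\in D$. It suffices to show that one of the two switches governing $t$ is on. By the choice of $\delta$, the point $(\omega,d)$ is not exempt. Let $d\in A_1$. Either $\alpha$ comes from a satellite that escapes as $t$ moves to $d$, or $\alpha$ continues to a marked particle of $w(\omega,d)$. The right switch is on in the first case, and the left switch in the second. The case $d\in B_1$ is symmetric. If $d=c$, then $t<a'$, so $\alpha$ is not the root. It comes from a marked satellite present at $(\omega,c)$, whose position is positive or negative. Again one of the switches is on.

For (4), let $\omega\in E$. No satellite of $w$ escapes at level $c'$, so the right switches of $c'$ are off. For $t\in(c'+\delta,c'+2\delta]$ the root is marked. On this interval $\tau_+$ is therefore finite and continuous, and it tends to $\infty$ at the left end. So it takes all sufficiently large values.
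\end{proof}

\section{Realizing Dini spaces as quasi-orbit spaces}\label{sec: main}

We now combine the tree of Section~\ref{sec: trees} with Theorem~\ref{thm: enlarge}. We build a sequence of templates, define the phase space as a set of configurations assembled from their tiles, and determine its invariant open sets.

\begin{definition}
A \emph{task} is a tuple $(u,v,a,a',b,b')$, where $u,v$ are finite binary words, $0<a<a'<1$ and $0<b<b'<1$ are rational, and $\{f_u\ge a\}\subseteq\{f_v>b'\}$.
\end{definition}

The set of tasks is countable, and it is nonempty since $f_{1^m}\to0$ uniformly. List the tasks in a sequence in which each occurs infinitely often. Let $w_1$ be the template with no satellites and $A=B=\varnothing$. Given $w_n$ and the $n$th task $(u,v,a,a',b,b')$, let $\sigma:[u]\to[v]$ be the map that Lemma~\ref{lem: selection} provides for $u,v,a,b'$. We obtain $w_{n+1}$ by applying Theorem~\ref{thm: enlarge} to $w_n$, with the given $n,\sigma,a,a'$ and with
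\[
E=[u],\qquad F=[v],\qquad J=(b,b').
\]
An \emph{$n$-tile} is a translate of a tile of $w_n$. For $p\in\Sigma$, put $w_\infty(p)=\bigcup_nw_n(p)\in\Omega$.

\begin{lemma}\label{lem: tiles}
Let $p\in\Sigma$ and $n\ge1$.
\begin{enumerate}
\item $w_n(p)\sqsubseteq_n w_m(p)$ for $n\le m\le\infty$.
\item Each particle of $w_\infty(p)$ lies in an $n$-tile $z\sqsubseteq_n w_\infty(p)$.
\item If $p$ has level $0$, then $w_n(p)$ consists of the root alone.
\item If $p\in P$, then each label $q$ of $w_n(p)$ is in $P$ and satisfies $\pi(q)\le\pi(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm: enlarge}(1), $w_k(p)\sqsubseteq_k w_{k+1}(p)$, and each $(k+1)$-tile is a union of $k$-tiles that are $k$-isolated parts of it. So (1) and (2) follow by transitivity. We prove (3) and (4) by induction, using Theorem~\ref{thm: enlarge}(2). A tile whose only label has level $0$ receives no partner, which gives (3). If $p\in P$, then each partner of $w_n(p)$ is a translate of some $w_n(\sigma(\xi),s)$, where $s<b'$ and $w_n(p)$ has a label $(\xi,t)$ with $t>a$. By the induction hypothesis and Lemma~\ref{lem: selection}, $(\sigma(\xi),s)\in P$ and
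\[
\pi(\sigma(\xi),s)\le\pi(\xi,t)\le\pi(p).
\]
Applying the induction hypothesis to $(\sigma(\xi),s)$ gives (4).
\end{proof}

\begin{definition}
Let $Y_0$ be the set of those $y\in\Omega$ such that all labels of $y$ are in $P_0$ and, for every $n$, each particle of $y$ lies in an $n$-tile $z\sqsubseteq_n y$. Let $Y$ be the set of those $y\in Y_0$ that have a label of positive level.
\end{definition}

\begin{proposition}\label{prop: Y}\hfill
\begin{enumerate}
\item $Y$ is a phase space, and translation is a free flow on $Y$ with no nonempty compact invariant set.
\item All labels of each $y\in Y$ are in $P$. There is a continuous translation invariant map $\Pi:Y\to X$ such that, for $U$ open, $\Pi(y)\in U$ iff $y$ has a label $p$ with $\pi(p)\in U$.
\item If $p\in P$, then $w_\infty(p)\in Y$ and $\Pi(w_\infty(p))=\pi(p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We show that $Y_0$ is closed. Let $y_i\to y$ with $y_i\in Y_0$. The labels of $y$ are in $P_0$ since $P_0$ is closed. Given $n$ and $\alpha\in y$, choose $\alpha_i\in y_i$ converging to $\alpha$, and $n$-tiles $z_i\sqsubseteq_n y_i$ containing $\alpha_i$. A subsequence of $(z_i)$ converges to some $z$, which contains $\alpha$. By Lemmas~\ref{lem: isolated} and~\ref{lem: closed}, $z$ is an $n$-tile and $z\sqsubseteq_n y$. Thus, $Y_0$ is compact. Since $Y$ is open in $Y_0$, it is a phase space, and it is clearly invariant.

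Tiles are finite, so each $y\in Y$ has arbitrarily long intervals free of particles. As $y\ne\varnothing$, it is not periodic. Also, the closure of its orbit in $\Omega$ contains $\varnothing\notin Y$, so the orbit lies in no compact subset of $Y$.

(2) Let $\alpha,\beta$ be distinct particles of $y\in Y$, and let $n$ exceed their distance. An $n$-tile $w_n(p)+s\sqsubseteq_n y$ containing $\alpha$ also contains $\beta$. By Lemma~\ref{lem: tiles}(3), $p$ has positive level. Being a label of $y$, it lies in $P$. By Lemma~\ref{lem: tiles}(4), the labels of $\alpha$ and $\beta$ are in $P$, and their images under $\pi$ are below $\pi(p)$. Therefore, all labels of $y$ are in $P$, and their images form a nonempty up-directed subset of $X$. The closure of such a set is irreducible, so it is the closure of a unique point $\Pi(y)$. This point has the stated property. Invariance is clear. Continuity follows because having a label in the open subset $\pi^{-1}[U]$ of $P_0$ is an open condition on $y\in Y$.

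(3) This follows from Lemma~\ref{lem: tiles}(2) and (4), since $p$ is a label of $w_\infty(p)$.
\end{proof}

\begin{lemma}\label{lem: visits}
Let $y\in Y$ and let $O$ be an open neighborhood of $y$ in $\Omega$.
\begin{enumerate}
\item There is an open set $U\ni\Pi(y)$ such that the orbit of each $y'\in\Pi^{-1}[U]$ meets $O$.
\item For all sufficiently large $\tau$ there is $z\in Y$ with $\Pi(z)\le\Pi(y)$, $z\in O$, and $z+\tau\in O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a particle $\alpha\in y$ and, for each $N$, an $N$-tile $z_N\sqsubseteq_N y$ containing $\alpha$. If $z_N\sqsubseteq_N y'$, then $y'$ and $y$ have the same particles at distance less than $N$ from $\alpha$. So we can fix $N$ such that $z_N\sqsubseteq_N y'$ implies $y'\in O$. Write $z_N=w_N(p)+s$, where $p=(\omega,t)$ is a label of $y$. Since $w_N$ is continuous, $\sqsubseteq_N$ is closed, and $\Omega\setminus O$ is compact, there is a neighborhood $V$ of $p$ in $\Sigma$ such that $w_N(q)+s\sqsubseteq_N y'$ implies $y'\in O$ for all $q\in V$. By Lemma~\ref{lem: tiles}(1), for all $y'\in\Omega$, $r\in\RR$, $q\in V$, and $n\ge N$ we obtain
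\begin{equation}\label{eq: visit}
w_n(q)+r\sqsubseteq_n y'\ \Longrightarrow\ y'+(s-r)\in O.
\end{equation}
Choose a prefix $v$ of $\omega$ and rationals $0<b<b'<t$ with $[v]\times[b,t]\subseteq V$. Put $U=\{f_v>b'\}$. As $f_v(\pi(p))\ge t$, the set $U$ contains $\pi(p)$, and hence $\Pi(y)$.

(1) Let $y'\in\Pi^{-1}[U]$. It has a label $p'=(\omega',t')$ with $\pi(p')\in U$, so $K(p')\subseteq U$. By Proposition~\ref{prop: tree}(1), there are a prefix $u$ of $\omega'$ and rationals $0<a<a'<t'$ such that $(u,v,a,a',b,b')$ is a task. Choose $n\ge N$ for which this is the $n$th task. A particle of $y'$ with label $p'$ lies in some $w_{n+1}(p'')+r\sqsubseteq_{n+1}y'$. If there is a partner at $p''$, it is a translate of $w_n(q)$ with $q\in[v]\times(b,b')$. If there is none, then $w_{n+1}(p'')=w_n(p'')$ has the label $p'\in[u]\times[a',1]$, so $p''\in[v]\times(b,b')$ by Theorem~\ref{thm: enlarge}(3). In both cases, a translate of some $w_n(q)$ with $q\in V$ is an $n$-isolated part of $y'$. By \eqref{eq: visit}, the orbit of $y'$ meets $O$.

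(2) Since $K(p)\subseteq U$, Proposition~\ref{prop: tree}(1) gives a task $(u,v,a,a',b,b')$ with $\omega\in[u]$ and $b<a<a'<t$. Choose $n\ge N$ for which this is the $n$th task. By Theorem~\ref{thm: enlarge}(4), for each sufficiently large $\tau$ there are $t'\in(a,a')$ and $q\in V$ such that $w_n(q)+\tau$ is a partner at $p'=(\omega,t')$. We have $p'\in V$, and by Proposition~\ref{prop: tree}(4), $p'\in P$ and $\pi(p')\le\pi(p)$. Thus, $y'=w_\infty(p')$ is in $Y$ and $\Pi(y')\le\pi(p)\le\Pi(y)$. Both $w_n(p')$ and $w_n(q)+\tau$ are $n$-isolated parts of $y'$. By \eqref{eq: visit}, we may take $z=y'+(s-\tau)$.
\end{proof}

\begin{theorem}[Realization]\label{thm: main}
For each Dini space $X$ there are a phase space $Y$, a free flow on $Y$, and a continuous open surjection $\Pi:Y\to X$ with the following properties.
\begin{enumerate}
\item $\Pi$ induces a homeomorphism from $Q(Y,\RR)$ onto $X$.
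\item The flow is topologically mixing on each orbit closure, and no orbit closure is compact.
\item For each $\tau\ne0$, every point has the same orbit closure under the time-$\tau$ map as under the flow.
\end{enumerate}
In particular, $X$ is homeomorphic to the quasi-orbit space of an aperiodic homeomorphism of $Y$.
\end{theorem}

\begin{proof}
We take $Y$ and $\Pi$ from Proposition~\ref{prop: Y}.

(1) Each set $\Pi^{-1}[U]$ with $U\in\OO(X)$ is open and invariant. By Lemma~\ref{lem: visits}(1), each invariant open subset of $Y$ is a union of such sets, and hence is itself of this form. Let $U,U'$ be open and $x\in U\setminus U'$. By Proposition~\ref{prop: tree}(5), there is $p\in P$ with $\pi(p)\in U\setminus U'$, so $w_\infty(p)\in\Pi^{-1}[U]\setminus\Pi^{-1}[U']$. Therefore, $\Pi^{-1}$ is an isomorphism from $\OO(X)$ onto the lattice of invariant open sets. As $X$ is $T_0$, the map $\Pi$ factors through $\theta$. By Proposition~\ref{prop: necessity}, the resulting map $Q(Y,\RR)\to X$ is a continuous map of sober spaces inducing an isomorphism of their lattices of open sets. So it is a homeomorphism, and $\Pi$ is open and onto.

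(2) Let $M$ be the orbit closure of $y\in Y$. It is not compact by Proposition~\ref{prop: Y}(1), and $M=\Pi^{-1}[\dn\Pi(y)]$ by (1). Let $W,W'$ be nonempty open subsets of $M$. There are $r,r'\in\RR$ and an open neighborhood $O$ of $y$ in $\Omega$ with $(O\cap M)+r\subseteq W$ and $(O\cap M)+r'\subseteq W'$. By Lemma~\ref{lem: visits}(2), $W+(\tau+r'-r)$ meets $W'$ for all sufficiently large $\tau$.

(3) We use the usual argument for mixing flows. Let $M$ be as in (2), and let $L$ be the closure of $y+\tau\ZZ$ in $Y$. For $\varepsilon>0$, the set $L_\varepsilon=L+[-\varepsilon,\varepsilon]$ is a closed subset of $M$ invariant under $\tau\ZZ$. The set $L_{|\tau|}$ contains the flow orbit of $y$, so it equals $M$. Thus, finitely many translates of $L_\varepsilon$ cover $M$, and so $L_\varepsilon$ has nonempty interior in $M$. This interior is invariant under $\tau\ZZ$, and hence is dense in $M$ by (2). Consequently, $L_\varepsilon=M$ for each $\varepsilon>0$, which yields $L=M$.
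\end{proof}

Together with Proposition~\ref{prop: necessity}, this gives the solution of the inverse problem.

\begin{corollary}\label{cor: characterization}
Let $G$ be a second countable locally compact group with a closed subgroup isomorphic to $\ZZ$. For a topological space $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is a Dini space.
\item $X$ is homeomorphic to the quasi-orbit space of an aperiodic homeomorphism of a phase space.
\item $X$ is homeomorphic to the quasi-orbit space of a free continuous action of $G$ on a phase space.
\item $X$ is homeomorphic to the quasi-orbit space of some group of homeomorphisms of a phase space.
\end{enumerate}
\end{corollary}

\begin{proof}
The implication (1)$\Rightarrow$(2) is Theorem~\ref{thm: main}, (3)$\Rightarrow$(4) is trivial, and (4)$\Rightarrow$(1) is Proposition~\ref{prop: necessity}. For (2)$\Rightarrow$(3), let the closed subgroup $H\cong\ZZ$ act on $Y$ as in (2). Its action $h(g,y)=(gh^{-1},hy)$ on $G\times Y$ is proper, so the orbit space is a phase space. The group $G$ acts freely on it by left multiplication. The $G$-invariant open sets are the images of the sets $G\times W$ with $W\subseteq Y$ open and $H$-invariant. So the two quasi-orbit spaces have isomorphic lattices of open sets, and they are homeomorphic because both are sober.
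\end{proof}

By Hofmann--Lawson duality, we may restate the result in terms of lattices.

\begin{corollary}
A lattice is isomorphic to the lattice of invariant open sets of a homeomorphism of a phase space iff it is a countably based continuous frame.
\end{corollary}

\section{Comparison with earlier realization theorems}\label{sec: comparison}

We first turn to compact phase spaces, the setting in which finite spaces were realized in \cite{BHSV11}. Theorem~\ref{thm: main} settles the case of a unique minimal set.

\begin{theorem}\label{thm: compact}
A space $X$ is homeomorphic to the quasi-orbit space of a homeomorphism of a compact metrizable space with exactly one minimal set iff $X$ is a Dini space with a least point.
\end{theorem}

\begin{proof}
In a compact system, a unique minimal set is contained in every orbit closure, so it gives a least point. Conversely, let $\bot$ be the least point of a Dini space $X$. Then $X'=X\setminus\{\bot\}$ is open, so it is a Dini space, and $\OO(X)=\OO(X')\cup\{X\}$. Apply Theorem~\ref{thm: main} to $X'$, and extend the time-one map to the one-point compactification $Y\cup\{\infty\}$ by fixing $\infty$. Since no orbit closure in $Y$ is compact, $\{\infty\}$ is the only minimal set, and the only invariant open set containing $\infty$ is the whole space. So the lattice of invariant open sets is isomorphic to $\OO(X)$, and Proposition~\ref{prop: necessity} completes the proof.
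\end{proof}

The next example shows that compactness of the phase space is a real restriction, and that Corollary~\ref{cor: characterization} needs some hypothesis on $G$ beyond being infinite.

\begin{example}\label{ex: double}
Let $X=\{0_1,0_2\}\cup(0,1]$ be obtained by gluing two copies of $[0,1]$ along $(0,1]$. It is a compact Dini space. Suppose that $X=Q(Y,G)$. We show that $Y$ is not compact and $G$ is not locally finite.

Put $M_i=\theta^{-1}(0_i)$. For $0<\delta\le1$, let $Y_\delta$ be the preimage of the closed set $X_\delta=\{0_1,0_2\}\cup(0,\delta]$. Suppose that $Y_\delta$ has compact relatively open subsets $K_1,K_2$ such that $K_i$ meets $M_i$ and misses $M_{3-i}$. For $g\in G$, the set $\theta[gK_1\cap K_2]$ is compact and open in $(0,\delta]$, so it is empty. Hence $\theta[K_1]$ and $\theta[K_2]$ are disjoint neighborhoods of $0_1$ and $0_2$ in $X_\delta$, which is impossible.

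If $Y$ is compact, choose disjoint open sets $W_i\supseteq M_i$. Since $\bigcap_\delta Y_\delta=M_1\cup M_2$, some $Y_\delta$ is contained in $W_1\cup W_2$. The sets $K_i=W_i\cap Y_\delta$ then give a contradiction. If $G$ is locally finite, we take $\delta=1$. As $X\setminus\{0_2\}$ is compact and open, there is an open set $W$ with compact closure such that $\overline W\subseteq GW=Y\setminus M_2$. Then $\overline W\subseteq HW$ for some finite subgroup $H$, so $K_1=HW=H\overline W$ is compact and open. We find $K_2$ in the same way, and again reach a contradiction.
\end{example}

\begin{remark}
We do not know a characterization of the quasi-orbit spaces of homeomorphisms of compact metrizable spaces when several minimal sets are allowed.
\end{remark}

We next turn to $C^*$-algebras. Bratteli and Elliott \cite{BE78} showed that the primitive ideal spaces of separable AF-algebras are the Dini spaces with a base of compact open sets. Harnisch and Kirchberg \cite{HK05} realized by Cuntz--Pimsner algebras those sober spaces $X$ for which $\OO(X)$ embeds as a complete lattice in the lattice of open sets of a phase space. They asked whether all Dini spaces are primitive ideal spaces of separable $C^*$-algebras, and the coherent case was announced by Ioffe and Kirchberg \cite{Kir11}. In \cite{HK05} the specialization order is implemented by a Hilbert bimodule, and the phase space carries no dynamics. Theorem~\ref{thm: main} implements it by one homeomorphism, which leads to algebras of a much more special form.

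We use two known results. First, for an aperiodic homeomorphism of a phase space $Y$, the primitive ideal space of $C_0(Y)\rtimes\ZZ$ is homeomorphic to $Q(Y,\ZZ)$, and the quotients of $C_0(Y)\rtimes\ZZ$ are the algebras $C_0(Y')\rtimes\ZZ$ with $Y'\subseteq Y$ closed and invariant (see \cite[Ch.~8]{Wil07}). Second, if each point is nonwandering for a homeomorphism of a compact metrizable space $Z$, then $C(Z)\rtimes\ZZ$ embeds in an AF-algebra \cite{Pim83}.

\begin{corollary}\label{cor: crossed}
Up to homeomorphism, the primitive ideal spaces of the crossed products $C_0(Y)\rtimes\ZZ$ by aperiodic homeomorphisms of phase spaces are exactly the Dini spaces. Each Dini space arises from such a crossed product all of whose quotients embed in AF-algebras.
\end{corollary}

\begin{proof}
The first statement follows from Corollary~\ref{cor: characterization}. For the second, take the time-one map of Theorem~\ref{thm: main}, and let $Y'$ be closed and invariant. By Theorem~\ref{thm: main}(2) and (3), each point of $Y'$ is nonwandering within its own orbit closure. So all points of the one-point compactification $Z$ of $Y'$ are nonwandering. Therefore, $C_0(Y')\rtimes\ZZ$, being an ideal of $C(Z)\rtimes\ZZ$, embeds in an AF-algebra.
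\end{proof}

\end{document}
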